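# Exact Invariant Conditions for Alignment and the Pattern of Fermion Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a pattern of fermion mixing, together with the ordering of the masses, can be expressed exactly through polynomial inequalities among weak-basis invariants, for any number $n\ge3$ of generations. One inequality fixes the mixing moduli, within a chosen tolerance, up to permutations. The ordering then requires exactly $1$, $n$ or $2n-1$ invariants when two, one or none of the spectra are assumed hierarchical, provided no permutation of the unconstrained states preserves the pattern. Alignment with two arbitrary spectra is exceptional. It requires exactly $2n-3$ invariants at zero mixing, while no finite system of inequalities expresses it once any mixing is tolerated. In the lepton sector, three invariants select near-tribimaximal mixing with either neutrino ordering, for arbitrary distinct neutrino masses, and two cannot.

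## 1 Introduction

The moduli of the quark and lepton mixing matrices are by now well measured, but their pattern is unexplained, and so is its correlation with the masses. In the quark sector, each up-type quark couples mainly to the down-type quark of the same rank in mass. In the lepton sector, the corresponding question is that of the neutrino mass ordering.

Any attempt to read a flavour symmetry from these facts must deal with the freedom to change weak basis (WB). Invariants remove this freedom, and they have long been used to characterize CP violation [1]. Branco and Silva-Marcos [2] applied them to the pattern of masses and mixing. They stressed that small mixing does not imply *alignment*, that is, the same ordering of the up and down masses. They gave invariant conditions for alignment, for the sizes of the mixing elements and for near-tribimaximal mixing. Their conditions cover two and three generations and rest on expansions in small mass ratios. Their analysis of lepton mixing assumes a normal hierarchy.

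Exact results are known in other directions. The mixing moduli follow from traces once the eigenvalues are known [3], and Talbert and Trott [4] gave closed formulae for three generations by solving the cubic equations and sorting the roots. Harrison, Roythorne and Scott [5] found exact invariant constraints on three-generation mixing, which fix it only up to permutations of rows and columns. The ring of quark invariants is known [6], and the position of the Standard Model in its parameter space has been studied [7]. Basis-independent necessary inequalities on Yukawa matrices were derived in [8]. An invariant whose sign separates the two neutrino orderings, given the oscillation data, was found in [9]. To our knowledge, it has remained open when polynomial inequalities are necessary and sufficient for a pattern *with its ordering*, and how many are needed.

In this paper we answer this question, with no expansion in mass ratios, for any number of generations and for every pattern without permutation symmetry. We also answer it for the two symmetric cases studied in [2]: quark alignment, and tribimaximal mixing with hierarchical charged leptons.

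Section 2 states and proves the general results, in the language of quarks. Section 3 specializes them to two classes of three-generation ansätze, and section 4 treats leptons. We conclude in section 5.

## 2 The quark sector

Let $H_{u,d}=M_{u,d}M_{u,d}^\dagger$ have eigenvalues $x_i$ and $y_j$, and eigenprojectors $P_i$ and $Q_j$. The masses within each sector are always taken to be distinct. They are labelled in increasing order unless stated otherwise. We write

$$w_{ij}=|V_{ij}|^2=\mathrm{Tr}[P_iQ_j],\qquad \|w\|^2=\sum_{ij}w_{ij}^2,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).$$

The $k$-th elementary symmetric function is $e_k$. A tilde denotes the traceless part of a matrix, or a vector with its mean subtracted.

### 2.1 Two quark generations

For two generations with mixing angle $\theta$, one has

$$2\,\mathrm{Tr}[H_uH_d]-\mathrm{Tr}[H_u]\,\mathrm{Tr}[H_d]=(x_2-x_1)(y_2-y_1)\cos2\theta .$$

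The sign of one invariant therefore distinguishes alignment from misalignment, whatever the masses. We shall see that this is special to $n=2$.

### 2.2 Three or more generations

From now on $n\ge3$. Following [2], we separate three features.

**(i) Hierarchy.** Fix any $r$ with $0<r<1$. A sector is *hierarchical* if its spectrum is assumed to obey $x_i\le r\,x_{i+1}$ for all $i$. It is *free* if nothing is assumed beyond distinct masses. Let $f=0,1,2$ be the number of free sectors. Let $\Gamma=(S_n)^f$ be the group permuting their labels.

**(ii) Mixing.** A *pattern* $W$ is the matrix of squared moduli of a unitary matrix, with entries not all equal. Its *copies* are the distinct matrices obtained by permuting rows and columns. Let $D$ be the least distance between two copies, and fix a tolerance $0\le\delta<D/2$. The mixing condition is

$$\|w-W'\|\le\delta\quad\text{for some copy }W'.\tag{M}$$

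**(iii) Ordering.** The masses are correctly ordered if that copy is $W$ itself:

$$\|w-W\|\le\delta .\tag{O}$$

For $W=\mathbb 1$ one has $D=2$. In that case (M) is small mixing and (O) is alignment.

We shall see that (M) is a single polynomial inequality, so the difficulty lies in (O). A *test* consists of real invariants $F_1,\dots,F_m$ and a rule which tells from their signs whether (O) holds. It must be correct for all mass matrices that satisfy (M) and the hierarchy assumptions. It is a *system of inequalities* if the rule is that conditions $F_a>0$ or $F_a\ge0$ hold simultaneously. An equality counts as two such conditions.

Our constructions use polynomial invariants. Our lower bounds allow any invariants that are real-analytic on positive definite $H_u,H_d$. They therefore cover inverses, square roots and logarithms of these matrices. They also cover quotients, since $A/B$ has the sign of $AB$.

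**Result 1.** *Let $0<\delta<D/2$, and suppose that no element of $\Gamma$ except the identity leaves $W$ unchanged. Then the least number of invariants in a test is*

$$1+f(n-1).$$

*It is attained by an explicit system of strict polynomial inequalities.*

The hypothesis is empty for $f=0$. If only the down sector is free, it says that the columns of $W$ are distinct. For $f=2$ it holds, for instance, when all entries of $W$ differ. Alignment is thus covered for $f=0$ and $f=1$. The remaining case behaves differently.

**Result 2.** *Let $W=\mathbb 1$ and let both sectors be free.*

*(a) For $\delta=0$, the least number of invariants in a test is $2n-3$. It is attained by a system of strict polynomial inequalities.*

*(b) For $0<\delta<1$, no finite system of inequalities is a test. There is, however, an explicit test which counts sign changes in a list of polynomial invariants.*

#### 2.2.1 Invariants and the pattern of mixing

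We use the following principle, which extends the constructions of [3, 5]. Let $\Phi=A/B$, where $A$ and $B$ are real polynomials in $x,y,w$, and $B\neq0$ for distinct masses in any labelling. *If $\Phi$ does not depend on how the up and down states are labelled, there is a polynomial WB invariant with the same sign as $\Phi$.*

To see this, multiply $\Phi$ by the squares of all relabelled versions of $B$. The result is a polynomial with the same sign and the same symmetry. Now define

$$T_{ab}=\mathrm{Tr}[H_u^aH_d^b],\qquad X_{ai}=x_i^a,\qquad Y_{bj}=y_j^b\qquad(0\le a,b\le n-1),$$

so that

$$T=X\,w\,Y^T.\tag{1}$$

Substitute $w=X^{-1}T(Y^T)^{-1}$ and clear denominators with an even power of $\Delta(x)\Delta(y)$. At fixed $T$, permuting the $x_i$ permutes the rows of $w$ in the same way, and similarly for the $y_j$ and the columns. We therefore obtain a polynomial in the $T_{ab}$ whose coefficients are symmetric in $x$ and in $y$ separately. Such coefficients are polynomials in $\mathrm{Tr}[H_u^a]$ and $\mathrm{Tr}[H_d^b]$, which proves the principle.

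Eigenvalues will appear below only as a way of writing such invariants. Evaluating them needs no diagonalization.

As a first application, take the product over all copies,

$$\Psi=\prod_{W'}\left(\|w-W'\|^2-\delta^2\right).\tag{2}$$

It is independent of the labelling. Since $2\delta<D$, at most one factor is non-positive. Hence (M) is equivalent to $\Psi\le0$.

#### 2.2.2 Hierarchy of quark masses

In a hierarchical sector, the ordered projectors can be approximated uniformly. Take a positive integer $p$, and let $Z=H^p$ have eigenvalues $z_i$. Define $N_0=0$, $N_n=\mathbb 1$ and

$$N_k=\frac1{e_k(z)}\sum_{a=1}^k(-1)^{a-1}e_{k-a}(z)\,Z^a\quad(0<k<n),\qquad R_i=N_{n-i+1}-N_{n-i}.\tag{3}$$

The eigenvalue of $N_k$ on state $i$ is $z_ie'_{k-1}/(z_ie'_{k-1}+e'_k)$, where the prime means that $z_i$ is omitted. This is the familiar occupation number for $k$ free fermions. It is the probability that $i$ belongs to a $k$-element set $I$ drawn with weight $\prod_{j\in I}z_j$.

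By Newton's inequalities, $e'_k/e'_{k-1}$ decreases with $k$, so $R_i\ge0$. Also $\mathrm{Tr}[N_k]=k$, so $\mathrm{Tr}[R_i]=1$.

Put $\rho=r^p$. Every set $I$ is obtained from the $k$ heaviest states by downward shifts. These shifts form a partition $\lambda$ which determines $I$, and the relative weight of $I$ is at most $\rho^{|\lambda|}$. The sum of $\rho^{|\lambda|}$ over all partitions is $\prod_{m\ge1}(1-\rho^m)^{-1}$. The heaviest set therefore has probability at least

$$\prod_{m\ge1}(1-\rho^m)\ge1-\eta,\qquad \eta\equiv\frac{r^p}{1-r^p}.$$

It follows that $N_k$ is within $\eta$, in operator norm, of the projector on the $k$ heaviest states. Hence $R_i$ is within $2\eta$ of the projector on the $i$-th state.

Let $\bar P_i$ be $R_i$ if the up sector is hierarchical, and $P_i$ if it is free. Define $\bar Q_j$ in the same way, and put $\bar w_{ij}=\mathrm{Tr}[\bar P_i\bar Q_j]$. Then

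$$|\bar w_{ij}-w_{ij}|\le\big|\mathrm{Tr}[(\bar P_i-P_i)\bar Q_j]\big|+\big|\mathrm{Tr}[P_i(\bar Q_j-Q_j)]\big|\le4\eta ,\qquad \|\bar w-w\|\le4n\eta.\tag{4}$$

The matrix $\bar w$ does not depend on the labelling of a hierarchical sector. We choose $p$ so that

$$\zeta\equiv\frac{2(\delta+4n\eta)}{D}<1 .\tag{5}$$

Under (M), the distance $\|w-W\|$ is either at most $\delta$ or at least $D-\delta$. For $f=0$, condition (O) is therefore exactly equivalent to the single invariant inequality

$$\|\bar w-W\|^2<D^2/4 .\tag{6}$$

At least one invariant is needed, because $W$ has more than one copy. This proves Result 1 for $f=0$.

#### 2.2.3 Ordering of a free spectrum

Now let $f\ge1$. Some mass differences may be arbitrarily smaller than others, and the construction must be uniform in their ratios.

For $\gamma=(\pi,\sigma)\in\Gamma$, write $x^\gamma_i=x_{\pi(i)}$, $y^\gamma_j=y_{\sigma(j)}$ and $w^\gamma_{ij}=w_{\pi(i)\sigma(j)}$. The permutation of a hierarchical sector is the identity. We say that $\gamma$ *fits* if $\|w^\gamma-W\|\le\delta$. Under (M), this distance is otherwise at least $D-\delta$. By the hypothesis on $W$, at most one $\gamma$ fits. Condition (O) says that the identity fits.

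Introduce the weights

$$\phi_\gamma=\left[1+\left(\frac{4\|\bar w^\gamma-W\|^2}{D^2}\right)^{q}\right]^{-1}.$$

By Eqs. (4) and (5), the quantity $2\|\bar w^\gamma-W\|/D$ is at most $\zeta$ if $\gamma$ fits, and at least $2-\zeta$ otherwise. Choose an integer $q$ with $\zeta^{2q}\le1/3$ and $(2-\zeta)^{2q}\ge4n^2|\Gamma|$. Then

$$\frac34\le\phi_\gamma\le1\ \text{ if $\gamma$ fits},\qquad \sum_{\gamma\text{ not fitting}}\phi_\gamma\le\frac1{4n^2}.\tag{7}$$

For a list $z$ of $n$ distinct numbers, define

$$B(z)=\sum_{j<l}\ \sum_{k=j}^{l-1}\frac{(z_{k+1}-z_k)^2}{(z_l-z_j)^2}.$$

One always has $B\ge1$. If $z$ is increasing, each inner sum is at most 1, so $B\le n(n-1)/2$. Let $B_\gamma$ be the sum of $B$ over the relabelled spectra of the free sectors, and set

$$G=\sum_{\gamma\in\Gamma}\frac{\phi_\gamma}{B_\gamma}-\frac1{2n^2}.\tag{8}$$

If the down sector is free, we also define a quadratic form on $\mathbb R^n$:

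$$L_d(v)=\sum_{\gamma=(\pi,\sigma)\in\Gamma}\phi_\gamma\sum_{k=1}^{n-1}\frac{\left(v_{\sigma(k+1)}-v_{\sigma(k)}\right)^2}{y_{\sigma(k+1)}-y_{\sigma(k)}} .\tag{9}$$

If the up sector is free, $L_u$ is defined likewise with $x$ and $\pi$. Let $e_k(L)$ be the elementary symmetric functions of the eigenvalues of $L$. We claim that, under (M), condition (O) is equivalent to

$$G>0,\qquad e_1(L)>0,\ \dots,\ e_{n-1}(L)>0\quad\text{for each free sector}.\tag{10}$$

A relabelling of the states only permutes the terms of the sums and the components of $v$. By section 2.2.1, Eq. (10) therefore amounts to $1+f(n-1)$ polynomial invariant inequalities.

The constant vector is a null vector of $L$. Call the other eigenvalues $\lambda_1,\dots,\lambda_{n-1}$. They are real, and they are all positive exactly when all coefficients of $\prod_i(t+\lambda_i)$ are positive. The conditions on $e_k(L)$ thus say that $L(v)>0$ for every non-constant $v$.

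**Necessity.** Suppose that the identity fits. Then $B_{\rm id}<n^2$, so $G\ge 3/(4n^2)-1/(2n^2)>0$. Put

$$L_0(v)=\sum_{k}\frac{(v_{k+1}-v_k)^2}{y_{k+1}-y_k}.$$

The Cauchy–Schwarz inequality gives $(v_l-v_j)^2/|y_l-y_j|\le L_0(v)$ for all $j\ne l$. With Eq. (7), we find

$$L_d(v)\ge\left(\frac34-\frac{n-1}{4n^2}\right)L_0(v)>0$$

for non-constant $v$. The same argument applies to $L_u$.

**Sufficiency.** Suppose that Eq. (10) holds. The non-fitting terms contribute at most $1/(4n^2)$ to the sum in Eq. (8). Hence some $\gamma$ fits, and it has $B_\gamma<4n^2$.

If $\gamma$ is not the identity, one of its relabelled spectra, say $z=y^\gamma$, is not increasing. Choose $k$ with $g\equiv z_k-z_{k+1}>0$. From $B(z)<4n^2$ we get

$$|z_l-z_j|>\frac g{2n}\qquad\text{whenever } j\le k<l.\tag{11}$$

Let $v$ equal 1 on the states $\sigma(1),\dots,\sigma(k)$ and 0 on the others. The fitting element contributes $-\phi_\gamma/g$ to $L_d(v)$. Every non-zero fraction in Eq. (9) joins a state with $v=1$ to a state with $v=0$, so by Eq. (11) its modulus is below $2n/g$. Therefore

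$$L_d(v)\le\frac1g\left(-\frac34+\frac{2n(n-1)}{4n^2}\right)<0,$$

which contradicts Eq. (10). Thus the identity fits.

We have shown that $\Psi\le0$ together with Eq. (10) is necessary and sufficient for $\|w-W\|\le\delta$.

#### 2.2.4 The minimal number of invariants

The lower bounds use an elementary version of the fan method of real algebraic geometry [10]. Consider

$$H_u=\mathrm{diag}(x),\qquad H_d=V\,\mathrm{diag}(y)\,V^\dagger ,$$

where the labels of a free sector are now not necessarily in increasing order. In a hierarchical sector we fix one admissible positive spectrum. In the free sectors we take

$$x_1=1,\quad x_j=1+s_j\,\tau^{\omega_j};\qquad y_1=1,\quad y_j=1+t_j\,\tau^{\omega'_j}\qquad(j=2,\dots,n).$$

Here $s_j,t_j=\pm1$. The exponents are positive, decrease with $j$, and are jointly linearly independent over the rationals. For small $\tau>0$,

$$\mathrm{sgn}(x_j-x_i)=s_j,\qquad \mathrm{sgn}(y_j-y_i)=t_j\qquad(i<j).\tag{12}$$

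Collect the $K=f(n-1)$ signs in a vector $\epsilon$, the corresponding displacements from 1 in a vector $\xi$, and the exponents in a vector $\omega$.

An analytic invariant has a convergent expansion $F_a=\sum_\nu A_{a\nu}(V)\,\xi^\nu$, with coefficients analytic on $U(n)$. If all of them vanish identically, $F_a$ is zero on this family and distinguishes nothing. Otherwise, among the $\nu$ with $A_{a\nu}\not\equiv0$, there is a unique $\nu_a$ which minimizes $\omega\cdot\nu$.

Call $V$ *generic* if all these leading coefficients are non-zero. Since $U(n)$ is connected, generic matrices are dense. For generic $V$ and small $\tau$,

$$\mathrm{sgn}\,F_a=\mathrm{sgn}\,A_{a\nu_a}(V)\ \epsilon^{\nu_a}.\tag{13}$$

The map $\psi:\epsilon\mapsto(\epsilon^{\nu_a})_a$ is a group homomorphism from $\{\pm1\}^K$ to $\{\pm1\}^{m'}$, where $m'\le m$ counts the non-vanishing invariants. It does not depend on $V$. At fixed generic $V$, a test cannot distinguish two sign vectors with the same image under $\psi$.

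Under the hypothesis of Result 1, choose a generic $V$ whose squared moduli lie within $\delta$ of $W$. This is possible because $\delta>0$. Condition (M) holds for all $\epsilon$. Condition (O) holds only when the labels are already increasing, that is, for $\epsilon=(+,\dots,+)$. So $\psi$ has trivial kernel, and $m\ge K$.

Suppose that $m=K$. Then $\psi$ is onto. Choose a generic $V'$ whose squared moduli lie within $\delta$ of the copy of $W$ with labels 2 and 3 exchanged in one free sector, say the down sector. Now (O) requires $y_1<y_3<y_2$, which Eq. (12) forbids for every $\epsilon$. Yet, since $\psi$ is onto, some $\epsilon$ reproduces at $V'$ the signs that the test accepted at $V$. This is a contradiction.

Hence $m\ge K+1$, which completes the proof of Result 1.

#### 2.2.5 Alignment without hierarchy

We turn to $W=\mathbb 1$ and $f=2$, and count the aligned members of the same family in two situations.

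- If $V$ is near $\mathbb 1$, up state $i$ is paired with down state $i$. By Eq. (12), alignment means $s_j=t_j$ for all $j$. There are $2^{n-1}$ solutions.
- If $V$ is near the anti-diagonal permutation matrix $\Omega$, up state $i$ is paired with down state $n+1-i$. Alignment means $s_j=-t_{n+1-i}$ for all $i<j$. Taking $i=1$ shows that all $s_j$ equal $-t_n$. Taking $j=n$ shows that all $t_k$ equal $-s_n$. There are exactly 2 solutions.

**Zero mixing.** For $\delta=0$, condition (M) reads $[H_u,H_d]=0$. Fix $V=\Omega$, and derive Eq. (13) using the leading terms at this $V$. Only two sign vectors are accepted, so the kernel of $\psi$ has at most two elements. Thus $2^{2n-2}\le2\cdot2^m$, or $m\ge2n-3$.

For the converse, label the two spectra by their common eigenvectors. Alignment means that all the numbers

$$\kappa_{ij}=(x_i-x_j)(y_i-y_j),\qquad i<j,$$

are positive. This is equivalent to

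$$E_a\equiv e_a(\kappa)>0,\qquad a=1,\dots,n(n-1)/2 .\tag{14}$$

The $E_a$ are polynomial invariants, by Newton's identities and

$$\sum_{i<j}\kappa_{ij}^{\,a}=\frac12\mathrm{Tr}\big[(H_u\otimes\mathbb 1-\mathbb 1\otimes H_u)^a(H_d\otimes\mathbb 1-\mathbb 1\otimes H_d)^a\big].$$

They are unchanged by a shift of either spectrum and by $(x,y)\to(cx,y/c)$. We may therefore set $x_1=y_1=0$ and $x_2=1$ when computing them. Their values then lie in a polynomial image of $\mathbb R^{2n-3}$, whose Zariski closure $\mathcal Z$ has positive dimension at most $2n-3$.

We now use the theorem of Bröcker and Scheiderer [11]. It states that a subset of a real algebraic set of dimension $k>0$ which is defined by finitely many simultaneous strict polynomial inequalities can be defined by $k$ such inequalities. Applied to $\mathcal Z$, it replaces Eq. (14) by $2n-3$ polynomial inequalities in the $E_a$. This proves Result 2(a).

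**Non-zero mixing.** Let $0<\delta<1$, and suppose that a finite system of inequalities is a test. By Eq. (13), for each generic $V$ the accepted sign vectors form either the empty set or one coset of $\ker\psi$. Their number, when non-zero, is therefore independent of $V$. But there are generic matrices satisfying (M) both near $\mathbb 1$ and near $\Omega$. This would give $2^{n-1}=2$, which is false for $n\ge3$.

A different kind of rule does work. Let $\Pi_\sigma$ be the permutation matrix with unit entries at $(i,\sigma(i))$. For $\sigma\in S_n$ and $i<j$, define

$$z_{\sigma ij}=(x_i-x_j)(y_{\sigma(i)}-y_{\sigma(j)})\left(1-\|w-\Pi_\sigma\|^2\right).$$

Under (M), the last factor is positive for one permutation $\sigma_0$ and negative for all others. The signs of $(x_i-x_j)(y_{\sigma(i)}-y_{\sigma(j)})$ sum to zero over $\sigma$. Hence

$$\sum_{\sigma}\sum_{i<j}\mathrm{sgn}\,z_{\sigma ij}=2\sum_{i<j}\mathrm{sgn}\left[(x_i-x_j)(y_{\sigma_0(i)}-y_{\sigma_0(j)})\right],\tag{15}$$

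and this equals $n(n-1)$ exactly when there is alignment.

The coefficients of $\prod(t-z_{\sigma ij})$ do not depend on the labelling, so their signs are those of polynomial invariants. All roots are real and non-zero. By Descartes' rule, the number of positive roots equals the number of sign changes among the coefficients. These signs therefore determine Eq. (15), which proves Result 2(b).

## 3 Applications to three-generation ansätze

### 3.1 Hierarchical mass matrices

For $n=3$, $p=1$ and non-zero masses, Eq. (3) involves only the two matrices used in [2]:

$$R_3=h=\frac{H}{\mathrm{Tr}[H]},\qquad R_1=\hat h=\frac{H^{-1}}{\mathrm{Tr}[H^{-1}]},\qquad R_2=\mathbb 1-h-\hat h .$$

Consider any ansatz in which consecutive masses differ by at least a factor of ten, as the observed quark masses do. Then $r=10^{-2}$ and $4n\eta=12/99<0.13$. Suppose that $w$ lies within $0.87$ of some permutation matrix. By Eq. (6), the ansatz is aligned if and only if

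$$\sum_{i,j=1}^3\left(\mathrm{Tr}[R_i^uR_j^d]-\delta_{ij}\right)^2<1 .$$

This single condition excludes all five misalignments, including the exchange of the two light generations.

### 3.2 Circulant mass matrices

A cyclic symmetry, generated by the permutation matrix $C$, gives $H=a\mathbb 1+bC+b^*C^\dagger$ in each sector. The two matrices commute. Their eigenvalues are $a+2|b|\cos(\beta+2\pi k/3)$, with $\beta=\arg b$, and need not be hierarchical. Every commuting pair takes this form in some WB.

The three numbers $\kappa_{ij}$ are

$$6|b_ub_d|\left[\cos(\beta_u-\beta_d)-\cos(\beta_u+\beta_d+2\pi k/3)\right],\qquad k=0,1,2 .$$

Their product is $\Delta(x)\Delta(y)=\det T$, by Eq. (1). Eq. (14) becomes

$$\mathrm{Tr}[\tilde H_u\tilde H_d]>0,\qquad 4\left(\mathrm{Tr}[\tilde H_u\tilde H_d]\right)^2>\mathrm{Tr}[\tilde H_u^2]\,\mathrm{Tr}[\tilde H_d^2],\qquad \det T>0 .$$

In terms of the phases, this reads $\cos(\beta_u-\beta_d)>1/2$ and $\sin3\beta_u\sin3\beta_d>0$. By Result 2(a), no two analytic invariants can replace these three.

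## 4 Leptons

We replace $H_u,H_d$ by $H_l,H_\nu$. The charged leptons are hierarchical and the neutrinos are left free, so $f=1$. For normal ordering, the tribimaximal pattern [12] is

$$W_{ij}=\tfrac13+a_ib_j,\qquad a=\tfrac16(2,-1,-1),\qquad b=(1,0,-1).$$

For inverted ordering, $b=(-1,1,0)$.

A permutation turns $a$ through an angle with cosine $1$ or $-1/2$, and $b$ through an angle with cosine $\pm1$ or $\pm1/2$. Since $|a|^2|b|^2=1/3$, we find $D^2=\frac23(1-\frac12)=\frac13$. The columns of $W$ are distinct, so Result 1 applies.

Thus, *for either ordering and any tolerance $0<\delta<1/\sqrt{12}$, a minimal test has exactly three invariants.* The neutrino masses may be hierarchical, quasi-degenerate or anything in between. The lower bound also covers analytic invariants of a Majorana mass matrix, because $M_\nu=V\,\mathrm{diag}(\sqrt{y})\,V^T$ is analytic on the family of section 2.2.4. There is no conflict with the single invariant of [9], which only has to separate the two possibilities left by the oscillation data.

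### 4.1 Normal and inverted ordering

Simpler invariants suffice when the electron row of $w$ lies within Euclidean distance $0.05$ of some rearranged row of $W$. Nothing need be assumed about the other two rows. The measured electron row, approximately $(0.68,0.30,0.02)$ [13], satisfies this assumption.

Put $\alpha_j=\mathrm{Tr}[\hat h_lQ_j]-\frac13$. With products of vectors taken componentwise, define

$$c=-\alpha\quad\text{(normal)},\qquad c=\tfrac12\alpha-\tfrac92\,\widetilde{\alpha^2}\quad\text{(inverted)},\qquad S=c\cdot y .$$

In the normal case, $S$ is simply $-\mathrm{Tr}[\hat h_l\tilde H_\nu]$. We claim that the three invariant conditions

$$S>0,\qquad 12\,S^2>\mathrm{Tr}[\tilde H_\nu^2],\qquad \Delta(c)\,\Delta(y)>0\tag{16}$$

hold exactly when the electron row, in order of increasing neutrino mass, is within $0.05$ of $(\frac23,\frac13,0)$ in the normal case, or of $(0,\frac23,\frac13)$ in the inverted case.

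The matrix $\hat h_l$ puts weight less than $3\times10^{-5}$ on the muon and tau. Hence $\alpha=\alpha^0+\varepsilon$, where $\varepsilon$ has zero sum and $|\varepsilon|\le0.0501$. The vector $\alpha^0$ is a rearrangement of $(1,0,-1)/3$ if the electron has the correct row, and of $(1,0,-1)/6$ otherwise.

Let $c^0$ be the value of $c$ at $\alpha^0$. Any two zero-sum three-vectors satisfy $|\widetilde{vv'}|=|v||v'|/\sqrt6$, as the cosine parametrization of section 3.2 shows. Therefore $|c-c^0|\le0.0501$ in the normal case, and

$$|c-c^0|\le|\varepsilon|\left(\frac12+\frac{9\,(2|\alpha^0|+|\varepsilon|)}{2\sqrt6}\right)<0.117$$

in the inverted case.

Suppose first that the electron has the wrong row. Then $|c^0|=\sqrt2/6$ in the normal case and $\sqrt{14}/24$ in the inverted case. In both cases $|c|<0.286<1/\sqrt{12}$. Since $|S|\le|c||\tilde y|$, the second condition fails.

Suppose now that it has the correct row. Then $c^0$ takes the values $-\frac13,0,\frac13$ on the states which should be lightest, intermediate and heaviest. The vector $c$ is ordered in the same way, since $0.117\sqrt2<1/3$. There are three possibilities for the actual masses.

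- They are correctly ordered. Then $c^0\cdot y=(y_{\max}-y_{\min})/3\ge|\tilde y|/\sqrt6$. Hence $S>0.291\,|\tilde y|>|\tilde y|/\sqrt{12}$, and all three conditions hold.
- They differ from the correct order by a transposition. Then the third condition fails.
- They differ by a 3-cycle. Then $c^0\cdot y<0$, so $S<0.117\,|\tilde y|$, and one of the first two conditions fails.

This proves the claim for all distinct neutrino masses.

## 5 Conclusions

We have turned the invariant description of fermion mixing proposed in [2] into necessary and sufficient conditions. One polynomial inequality fixes the mixing moduli up to permutations. For $n\ge3$, the least number of further inequalities that fix the ordering is as follows.

| Spectra | Pattern without permutation symmetry | Alignment |
|---|---|---|
| both hierarchical | $1$ | $1$ |
| one hierarchical | $n$ | $n$ |
| both arbitrary | $2n-1$ | $2n-3$ at zero mixing; no finite system otherwise |

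The last entry shows that some assumption on the masses, such as the hierarchy used in [2], is unavoidable if alignment with small mixing is to be a system of inequalities. A hierarchy in one sector is enough, and this is what makes the lepton conditions independent of the neutrino spectrum.

Some limits should be noted. We have minimized the number of invariants and not their degree, which is high in the general construction. The reduction to $2n-3$ inequalities is explicit only for $n=3$. Our patterns specify moduli, so for three generations the sign of CP violation must still be supplied by $\mathrm{Tr}\,[H_u,H_d]^3$ [1]. Finally, we have not classified the patterns other than $W=\mathbb 1$ which are preserved by a permutation of the free states.
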